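\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\let\Re\undefined
\DeclareMathOperator{\Re}{Re}
\newcommand{\dd}{\,\mathrm d}
\numberwithin{equation}{section}

\title{Positivity of the massive Jansen-Hess operator for all nuclear charges up to 137}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $J^\gamma$ be the Jansen-Hess (second order Douglas-Kroll-Hess) operator of an electron of mass $m>0$ in the Coulomb potential $-\gamma|\cdot|^{-1}$, $\gamma=\alpha Z$. It is known to be bounded from below exactly for $\gamma\leqslant\gamma_c\approx1.006$, and to be positive for $Z\leqslant114$. We prove that $J^\gamma$ is strictly positive for all $\gamma\in[0,1]$. More precisely, it dominates both $(1-\gamma)m$ and a fixed multiple of $\sqrt{-\Delta+m^2}$. At the physical value of $\alpha$ this decides the question of positivity for every integer nuclear charge: the operator is positive for $Z\leqslant137$ and unbounded from below for $Z\geqslant138$.
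\end{abstract}

\section{Introduction and main results}

The subject of this paper is the Hamiltonian which Jansen and Hess \cite{JH}, building on \cite{DK,Hess}, obtained by decoupling the electronic and positronic parts of the Coulomb-Dirac operator to second order in the potential. Under the name DKH2 it is one of the standard Hamiltonians of relativistic quantum chemistry.

We work in momentum space with $\hbar=c=1$. For $m>0$ and $\mathbf p\in\mathbb R^3$ let
\begin{equation*}
 E(\mathbf p):=\sqrt{|\mathbf p|^2+m^2},\qquad
 \Lambda_\pm(\mathbf p):=\frac12\Big(1\pm\frac{\boldsymbol\alpha\cdot\mathbf p+m\beta}{E(\mathbf p)}\Big),
\end{equation*}
where $\boldsymbol\alpha$ and $\beta$ are the Dirac matrices in the standard representation. In $\mathsf L^2(\mathbb R^3,\mathbb C^4)$ consider the integral operators with the kernels
\begin{equation}\label{kernels}
\begin{gathered}
 V(\mathbf p,\mathbf p'):=\frac1{2\pi^2|\mathbf p-\mathbf p'|^2},\qquad
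 Y(\mathbf p,\mathbf p'):=\Lambda_-(\mathbf p)V(\mathbf p,\mathbf p')\Lambda_+(\mathbf p'),\\
 X(\mathbf p,\mathbf p'):=\frac{Y(\mathbf p,\mathbf p')}{E(\mathbf p)+E(\mathbf p')}.
\end{gathered}
\end{equation}
In coordinate space $V$ is the multiplication by $|\cdot|^{-1}$. The Jansen-Hess form with coupling constant $\gamma\geqslant0$ is
\begin{equation}\label{form}
 \mathfrak j^\gamma[\psi]:=\langle\psi,E\psi\rangle-\gamma\langle\psi,V\psi\rangle+\gamma^2\Re\langle X\psi,Y\psi\rangle
\end{equation}
on
\begin{equation*}
 \mathfrak Q:=\big\{\psi\in\Lambda_+\mathsf L^2(\mathbb R^3,\mathbb C^4):E^{1/2}\psi\in\mathsf L^2(\mathbb R^3,\mathbb C^4)\big\}.
\end{equation*}
The free Foldy-Wouthuysen transformation turns \eqref{form} into the customary two-component expression. Kato's inequality $V\leqslant(\pi/2)|\mathbf p|$ and a pointwise comparison of the kernels show that $E^{-1/2}VE^{-1/2}$, $E^{-1/2}YE^{-1/2}$ and $E^{1/2}XE^{-1/2}$ are bounded. Hence \eqref{form} is well defined and continuous with respect to the norm $\|E^{1/2}\psi\|$.

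Brummelhuis, Siedentop and Stockmeyer \cite{BSS} proved that $\mathfrak j^\gamma$ is bounded from below if and only if $\gamma\leqslant\gamma_c$, where $\gamma_c\approx1.006$ is the smaller root of
\begin{equation}\label{symbol}
 1-\frac\gamma2\Big(\frac\pi2+\frac2\pi\Big)+\frac{\gamma^2}8\Big(\frac\pi2-\frac2\pi\Big)^2.
\end{equation}
For $m=0$ boundedness from below and non-negativity are equivalent by scaling. For $m>0$ positivity is a separate question, namely whether the binding energy stays below the rest energy of the electron.

\subsection{Lower bounds}

\begin{thm}\label{t: kinetic}
For all $m>0$, $\gamma\in[0,1]$ and $\psi\in\mathfrak Q$ we have
\begin{equation}\label{main}
 \mathfrak j^\gamma[\psi]\geqslant10^{-4}\langle\psi,E\psi\rangle.
\end{equation}
\end{thm}

In particular, $\mathfrak j^\gamma$ is closed for $\gamma\in[0,1]$. Let $J^\gamma$ be the associated self-adjoint operator in $\Lambda_+\mathsf L^2(\mathbb R^3,\mathbb C^4)$.

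\begin{thm}\label{t: mass}
For all $m>0$ and $\gamma\in[0,1]$ we have
\begin{equation}\label{mass bound}
 J^\gamma\geqslant(1-\gamma+10^{-4}\gamma^2)\,m.
\end{equation}
\end{thm}

The interval $[0,1]$ is the whole range of attractive couplings for which the Coulomb-Dirac operator itself has a distinguished self-adjoint realisation. We have not tried to optimise the constant $10^{-4}$.

To our knowledge, the best earlier result is that of Iantchenko and Jakuba{\ss}a-Amundsen \cite{IJ}. They proved positivity for arbitrary mass and $Z\leqslant114$, i.e.\ for $\gamma\lesssim0.83$. Without its last term, \eqref{form} is the form of the Brown-Ravenhall operator. That operator is bounded from below only for $\gamma\leqslant2/(\pi/2+2/\pi)\approx0.906$, see \cite{EPS}. Its positivity in this range is due to Burenkov and Evans \cite{BE} and to Tix \cite{Tix}, who obtained the lower bound $(1-\gamma)m$. Theorem \ref{t: mass} gives the same bound for $J^\gamma$ up to $\gamma=1$. Beyond $0.906$ the second order term cannot be treated as an error, since it is the only reason for stability.

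\subsection{Integer nuclear charges}

For the physical fine-structure constant $\alpha\approx1/137.036$ we have $137\alpha<1$ and $138\alpha>\gamma_c$. Theorem \ref{t: mass} and the instability result of \cite{BSS} therefore give a complete alternative.

\begin{cor}
Let $Z\in\mathbb N$ and $\gamma=\alpha Z$. If $Z\leqslant137$, then $J^\gamma$ is strictly positive. If $Z\geqslant138$, then $\mathfrak j^\gamma$ is unbounded from below.
\end{cor}

\begin{rem}
We do not decide whether positivity persists on the whole interval $1<\gamma\leqslant\gamma_c$. This interval contains no integer multiple of $\alpha$.
\end{rem}

At $\gamma=1$ the expression \eqref{symbol} is about $0.005$, so very little may be lost in the estimates. We write the second order term as a difference of two squares and bound the positive square from below by a tangent. This leaves a form with an explicit positive kernel. In the decisive channel the mass dependence of the energy denominator in \eqref{kernels} has a favourable sign, and this allows us to dominate the kernel by two weighted scalar Coulomb kernels. The negative square is then controlled with the help of the remainder in the Schur test.

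Section \ref{s: angular} reduces \eqref{form} to forms on the half-line. The facts we need on the scalar Coulomb kernels are collected in Section \ref{s: scalar}. Section \ref{s: channels} contains the estimates for $\gamma=1$ in the individual channels, and Section \ref{s: proofs} derives Theorems \ref{t: kinetic} and \ref{t: mass} from them. An inequality for a function of one variable is verified in the appendix.

\section{The Jansen-Hess form in spherical coordinates}\label{s: angular}

By scaling we may and do assume $m=1$.

\paragraph{Notation.}
For $p=|\mathbf p|>0$ we put
\begin{equation*}
 \varphi:=\arctan p,\qquad t:=\frac p{E+1}=\tan\frac\varphi2,\qquad\tau:=t^2,\qquad e:=(1+\tau)E.
\end{equation*}
Then $0<\tau<1$ and
\begin{equation}\label{trig}
 \frac1E=\cos\varphi=\frac{1-\tau}{1+\tau},\qquad\frac pE=\sin\varphi=\frac{2t}{1+\tau}.
\end{equation}
A prime always means that a function is evaluated at $p'$ instead of $p$. It never denotes a derivative. Integrals in $p$ and $p'$ are taken over $\mathbb R_+$. We also use
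\begin{equation}\label{sigma}
 x:=\min\Big\{\frac p{p'},\frac{p'}p\Big\},\qquad\sigma:=\frac{E-E'}{E+E'}=\frac{\tau-\tau'}{1-\tau\tau'}.
\end{equation}
On each of the intervals $p'<p$ and $p'>p$ the measure $\mathrm dp'/p'$ becomes $\mathrm dx/x$ on $(0,1)$.

For $l\in\mathbb N_0$ let $Q_l$ be the Legendre function of the second kind evaluated at $(x+x^{-1})/2$, and let
\begin{equation*}
 (V_lf)(p):=\frac1\pi\int Q_l\,f'\dd p'.
\end{equation*}
We have $Q_0\geqslant Q_1\geqslant Q_2\geqslant\dots>0$ and
\begin{equation}\label{series}
\begin{split}
 Q_0&=\ln\frac{1+x}{1-x}=\sum_{n=0}^\infty\frac{2x^{2n+1}}{2n+1},\\
 Q_1&=\frac{1+x^2}{2x}Q_0-1=\sum_{n=1}^\infty\Big(\frac1{2n-1}+\frac1{2n+1}\Big)x^{2n}.
\end{split}
\end{equation}

\paragraph{Angular decomposition.}
We recall the standard partial wave analysis, see \cite{EPS} or Chapter 2 of \cite{BalinskyEvans}. Let $\Omega$ run through the orthonormal basis of spherical spinors in $\mathsf L^2(\mathbb S^2,\mathbb C^2)$. If $\Omega$ has orbital angular momentum $l$ and total angular momentum $j$, then $\widetilde\Omega:=(\boldsymbol\sigma\cdot\mathbf p/p)\Omega$ has orbital angular momentum $\tilde l:=2j-l=l\pm1$. Here $\boldsymbol\sigma$ is the vector of Pauli matrices. The space $\mathsf L^2(\mathbb R^3,\mathbb C^4)$ is the orthogonal sum of the channels
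\begin{equation*}
 \bigg\{\frac1p\binom{f(p)\,\Omega}{g(p)\,\widetilde\Omega}:f,g\in\mathsf L^2(\mathbb R_+)\bigg\}.
\end{equation*}
On the pair $(f,g)$ the free Dirac operator and $V$ act as
\begin{equation*}
 \begin{pmatrix}1&p\\p&-1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}V_l&0\\0&V_{\tilde l}\end{pmatrix},
\end{equation*}
respectively. The first matrix has the eigenvectors $(1,t)$ and $(t,-1)$, with eigenvalues $E$ and $-E$. Thus all operators in \eqref{form} preserve the channels, and the elements of $\mathfrak Q$ in a given channel are the pairs $(f,tf)$ with $f\in\mathsf L^2(\mathbb R_+,E\dd p)$.

All radial kernels are real and the form is continuous. It is therefore enough to consider real-valued $f\in\mathsf C_0^\infty(\mathbb R_+)$, which we do from now on.

\begin{lem}\label{l: channel form}
Let $\psi$ correspond to $(f,tf)$ in a channel with orbital angular momenta $(l,\tilde l)$. Put
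\begin{equation}\label{eta xi}
 y:=tQ_l-t'Q_{\tilde l},\qquad\eta(p):=\frac1\pi\int yf'\dd p',\qquad\xi(p):=\frac1\pi\int y\sigma f'\dd p'.
\end{equation}
Then $\langle\psi,E\psi\rangle=\int ef^2\dd p$, and $\mathfrak j^1[\psi]$ equals
\begin{equation}\label{channel form}
 \mathfrak j_{l,\tilde l}[f]:=\int ef^2\dd p-\langle f,V_lf\rangle-\langle tf,V_{\tilde l}\,tf\rangle
 +\int\frac{(\eta+\xi/2)^2}{2e}\dd p-\int\frac{\xi^2}{8e}\dd p.
\end{equation}
\end{lem}

\begin{proof}
Only the second order term needs a comment. The coefficient of $Y\psi$ with respect to the unit vector $(t,-1)/\sqrt{1+\tau}$ is $\eta/\sqrt{1+\tau}$. Since $1/(E+E')=(1+\sigma)/(2E)$, the coefficient of $X\psi$ is $(\eta+\xi)/(2E\sqrt{1+\tau})$. Their product is
\begin{equation*}
 \frac{\eta(\eta+\xi)}{2e}=\frac{(\eta+\xi/2)^2}{2e}-\frac{\xi^2}{8e}.\qedhere
\end{equation*}
\end{proof}

\paragraph{Pointwise bounds.}

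\begin{lem}\label{l: pointwise}
For $p\neq p'$ the function $\sigma$ has the sign of $p-p'$, and
\begin{align}
 |\sigma|&\leqslant s(x):=\frac{1-x}{1+x},\label{sigma bound}\\
 0\leqslant tQ_0-t'Q_1&\leqslant2tx\Big(1-\frac{x^2}3\Big).\label{y bound}
\end{align}
\end{lem}

\begin{proof}
The functions $E$ and $t$ increase with $p$, while $E/p$ and $t/p$ decrease. Hence $E'/E$ and $t'/t$ belong to $[x,1/x]$. This gives \eqref{sigma bound} and
\begin{equation*}
 t(Q_0-Q_1/x)\leqslant tQ_0-t'Q_1\leqslant t(Q_0-xQ_1).
\end{equation*}
By \eqref{series},
\begin{equation*}
 xQ_0-Q_1=\sum_{n=1}^\infty\frac{2x^{2n}}{4n^2-1},\qquad Q_0-xQ_1=2x-\sum_{n=1}^\infty\frac{2x^{2n+1}}{4n^2-1},
\end{equation*}
and \eqref{y bound} follows.
\end{proof}

\section{On the scalar Coulomb kernels}\label{s: scalar}

The Schur test is the classical tool for Coulomb kernels in momentum space, see \cite{LY,EPS,Tix}. We need it together with its remainder, that is, as a ground state representation in the sense of \cite{FLS}.

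\begin{lem}\label{l: Schur}
Let $K(p,p')\geqslant0$ be a symmetric kernel. Let $h>0$ be continuous and such that $Kh:=\int Kh'\dd p'$ is locally bounded on $\mathbb R_+$. Then with $w:=f/h$
\begin{equation}\label{Schur}
 \iint Kff'\dd p\dd p'=\int\frac{Kh}h\,f^2\dd p-\frac12\iint Khh'(w-w')^2\dd p\dd p'.
\end{equation}
\end{lem}

\begin{proof}
Insert $2ww'=w^2+w'^2-(w-w')^2$ and use the symmetry of $K$.
\end{proof}

Apart from $1/p$, our test functions are Fourier transforms of hydrogen-like orbitals, as in \cite{RRSMS,Tix}. Let
\begin{equation*}
 \mu:=\frac\varphi{\sin\varphi}.
\end{equation*}

\begin{lem}\label{l: test functions}
\begin{enumerate}
\item[(i)] $V_0(1/p)=\pi/2$ and $V_1(1/p)=2/\pi$.
\item[(ii)] For $a\in(0,1)$ the function $h_0:=E^{-1-a}\sin\big((1+a)\varphi\big)$ is positive, and
\begin{equation*}
 V_0h_0=Em_0h_0\qquad\text{with}\qquad m_0:=\frac{\sin(a\varphi)}{a\sin\big((1+a)\varphi\big)}.
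\end{equation*}
\item[(iii)] The function $h_1:=(\mu-\cos\varphi)\cos\varphi$ is positive, and
\begin{equation*}
 V_1h_1=Em_1h_1\qquad\text{with}\qquad m_1:=\frac{1-\mu\cos\varphi}{\mu-\cos\varphi}.
\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows by integrating \eqref{series} term by term.

For (ii) and (iii) we use that $V_l$ represents the multiplication by $1/r$ under the radial Fourier transform. Up to a constant factor, this transform has the kernel $\sin(pr)$ for $l=0$ and $\sin(pr)/(pr)-\cos(pr)$ for $l=1$.

For $l=0$ the transforms of $r^a\mathrm e^{-r}$ and $r^{a-1}\mathrm e^{-r}$ are $\Gamma(1+a)h_0$ and $\Gamma(a)E^{-a}\sin(a\varphi)$. This proves (ii).

For $l=1$ and $\lambda>0$ the transforms of $r\mathrm e^{-\lambda r}$ and $\mathrm e^{-\lambda r}$ give
\begin{equation*}
 V_1\Big(\frac{2p^2}{(p^2+\lambda^2)^2}\Big)=\frac{\arctan(p/\lambda)}p-\frac\lambda{p^2+\lambda^2}.
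\end{equation*}
Integrating over $\lambda\in(1,\infty)$ by Tonelli's theorem, we get $V_1(\varphi/p-E^{-2})=1-\varphi/p$. Since $\varphi/p=\mu\cos\varphi$, this is (iii).
\end{proof}

The next lemma describes $\mu$. Define $\rho$ by
\begin{equation}\label{rho}
 \mu=\cos\varphi+(1-\cos\varphi)\rho.
\end{equation}

\begin{lem}\label{l: mu}
We have $\rho=\pi/2-(1-\tau)\theta$ with a function $\theta$ satisfying
\begin{equation}\label{theta}
 1-\frac\pi4\leqslant\theta\leqslant\frac\pi2-\frac43.
\end{equation}
In particular, $4/3\leqslant\rho\leqslant\pi/2$. Moreover,
\begin{equation}\label{mu bounds}
 \frac{\pi/2}{1+(2/\pi)\cos\varphi}\leqslant\mu\leqslant\frac\pi2-\Big(\frac\pi2-1\Big)\cos\varphi.
\end{equation}
\end{lem}

\begin{proof}
From $\varphi=2\arctan t$, \eqref{trig} and the substitution $u=\tan(v/2)$ we obtain
\begin{equation}\label{mu integrals}
 \mu=\int_0^1\frac{1+\tau}{1+\tau u^2}\dd u=\int_0^{\pi/2}\frac{\mathrm dv}{1+\cos\varphi\cos v}.
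\end{equation}
Since $1-\cos\varphi=2\tau/(1+\tau)$, the first formula gives
\begin{equation*}
 \rho=1+\frac12\int_0^1\frac{(1-u^2)(1+\tau)}{1+\tau u^2}\dd u.
\end{equation*}
At $\tau=1$ this equals $\pi/2$. Subtracting, we find
\begin{equation*}
 \theta=\frac12\int_0^1\frac{(1-u^2)^2}{(1+u^2)(1+\tau u^2)}\dd u.
\end{equation*}
This function decreases in $\tau$, and its values at $\tau=1$ and $\tau=0$ are the bounds in \eqref{theta}. The upper bound in \eqref{mu bounds} restates $\rho\leqslant\pi/2$. The lower bound is the Cauchy-Schwarz inequality $(\pi/2)^2\leqslant\mu\,(\pi/2+\cos\varphi)$ for the second integral in \eqref{mu integrals}.
\end{proof}

\section{Estimates in the angular momentum channels}\label{s: channels}

We now bound each $\mathfrak j_{l,\tilde l}$ from below by a multiple of the kinetic energy. As for the Brown-Ravenhall operator in \cite{EPS} and the Coulomb-Dirac operator in \cite{MM}, the channels with $(l,\tilde l)=(0,1)$ and $(1,0)$ are critical and need a precise comparison with scalar Coulomb operators. Rough estimates suffice for the others.

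\paragraph{Critical channels.}
Throughout this section and the appendix we fix
\begin{equation}\label{parameters}
 k:=\frac7{30},\qquad a:=\frac1{15},\qquad b:=\sqrt{1-2k\tau},\qquad b_\infty:=\sqrt{1-2k}=\sqrt{\frac8{15}}.
\end{equation}
We also introduce the symmetric function
\begin{equation*}
 \omega:=\tau+\tau'+\frac\sigma2(\tau-\tau').
\end{equation*}

\begin{lem}\label{l: linearisation}
Let $\varepsilon:=1$ for $(l,\tilde l)=(0,1)$ and $\varepsilon:=-1$ for $(l,\tilde l)=(1,0)$. Then
\begin{equation}\label{linearised}
\begin{split}
 \mathfrak j_{l,\tilde l}[f]\geqslant{}&\int(1-2k^2\tau)ef^2\dd p-\frac1\pi\iint(1-\varepsilon k\omega)Q_l\,ff'\dd p\dd p'\\
 &-(1+2\varepsilon k)\langle tf,V_{\tilde l}\,tf\rangle-\int\frac{\xi^2}{8e}\dd p.
\end{split}
\end{equation}
Furthermore, $0\leqslant\omega\leqslant2$ and
\begin{equation}\label{product}
 1-k\omega\leqslant bb'.
\end{equation}
\end{lem}

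\begin{proof}
In \eqref{channel form} we estimate
\begin{equation*}
 \frac{(\eta+\xi/2)^2}{2e}\geqslant2\varepsilon ktf\,(\eta+\xi/2)-2k^2\tau ef^2.
\end{equation*}
The integral of the first term on the right is
\begin{equation*}
 \frac{2\varepsilon k}\pi\iint(\tau Q_l-tt'Q_{\tilde l})\Big(1+\frac\sigma2\Big)ff'\dd p\dd p'
 =\frac{\varepsilon k}\pi\iint(\omega Q_l-2tt'Q_{\tilde l})ff'\dd p\dd p',
\end{equation*}
because $\sigma$ is antisymmetric. This proves \eqref{linearised}.

By \eqref{sigma} we have $(\tau-\tau')^2\leqslant\sigma(\tau-\tau')\leqslant|\tau-\tau'|$. Hence $0\leqslant\omega\leqslant2\max\{\tau,\tau'\}\leqslant2$. Finally,
\begin{equation*}
 1-k\omega=bb'+\frac12\big((b-b')^2-k\sigma(\tau-\tau')\big),
\end{equation*}
and, since $k\leqslant1/3$,
\begin{equation*}
 (b-b')^2=\frac{4k^2(\tau-\tau')^2}{(b+b')^2}\leqslant\frac{k^2}{1-2k}(\tau-\tau')^2\leqslant k\sigma(\tau-\tau').\qedhere
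\end{equation*}
\end{proof}

The following inequality is proved in Appendix \ref{a: F}.

\begin{lem}\label{l: F}
With the parameters \eqref{parameters}, the function
\begin{equation*}
 F:=(1+\tau)(1-2k^2\tau)-b^2m_0-(1+2k)\tau m_1
\end{equation*}
satisfies $F\geqslant0.0049+10^{-4}(1+\tau)$ on $\mathbb R_+$.
\end{lem}

To estimate $\xi$ we need three integrals involving the function $s$ from \eqref{sigma bound}:
\begin{equation}\label{integrals}
\begin{split}
 I_1&:=\int_0^1\Big(1-\frac{x^2}3\Big)s(x)\dd x=\frac43\ln2-\frac59<0.3687,\\
 I_2&:=\int_0^1s(x)^2\dd x=3-4\ln2<0.2275,\\
 I_3&:=\int_0^1(x^{-a}-1)s(x)\dd x\leqslant\frac1{14}-\frac3{116}+\frac1{264}<0.0494.
\end{split}
\end{equation}
In the last line we have used $s(x)\leqslant(1-x)(1-x/2)$.

The next lemma is the main step of the proof.

\begin{lem}\label{l: 01}
We have $\mathfrak j_{0,1}[f]\geqslant10^{-4}\int ef^2\dd p$.
\end{lem}

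\begin{proof}
Let $h:=h_0/b$, $w:=f/h$ and
\begin{equation*}
 \mathcal D:=\frac1\pi\iint x\,hh'(w-w')^2\dd p\dd p'.
\end{equation*}
We apply Lemma \ref{l: Schur} with this $h$ and $K:=(1-k\omega)Q_0/\pi$. By \eqref{product} and Lemma \ref{l: test functions}(ii),
\begin{equation*}
 Kh\leqslant bV_0h_0=Eb^2m_0h.
\end{equation*}
Since $1-k\omega\geqslant8/15$ and $Q_0\geqslant2x$, the term subtracted in \eqref{Schur} is at least $(8/15)\mathcal D$. Lemmata \ref{l: Schur} and \ref{l: test functions}(iii) also give $\langle tf,V_1tf\rangle\leqslant\int E\tau m_1f^2\dd p$. Thus \eqref{linearised} implies
\begin{equation*}
 \mathfrak j_{0,1}[f]\geqslant\int EFf^2\dd p+\frac8{15}\mathcal D-\int\frac{\xi^2}{8e}\dd p.
\end{equation*}
By Lemma \ref{l: F} it remains to show that
\begin{equation}\label{xi goal}
 \int\frac{\xi^2}{8e}\dd p\leqslant0.0049\int Ef^2\dd p+\frac8{15}\mathcal D.
\end{equation}

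\emph{Step 1: the variation of $h$.} We have $ph=E^{-a}b^{-1}\sin\varphi\,\sin\big((1+a)\varphi\big)$. We claim that $R:=p'h'/(ph)$ satisfies
\begin{equation}\label{R}
 R\leqslant1.006\,x^{-a}\quad\text{for }p'<p,\qquad R\leqslant\vartheta:=\frac b{b_\infty\sin^2\varphi}\quad\text{for }p'>p.
\end{equation}
For $p'<p$ we have $(E/E')^a\leqslant x^{-a}$, $b\leqslant b'$, $\sin\varphi'\leqslant\sin\varphi$ and
\begin{equation*}
 \frac{\sin\big((1+a)\varphi'\big)}{\sin\big((1+a)\varphi\big)}\leqslant\frac1{\cos(a\pi/2)}<1.006.
\end{equation*}
Indeed, this ratio is at most $1$ if $(1+a)\varphi\leqslant\pi/2$, and otherwise its denominator is at least $\cos(a\pi/2)$.

For $p'>p$ we use that $E^{-a}$ and $\sin\big((1+a)\varphi\big)/\sin\varphi$ decrease. The latter holds because $u\cot u$ decreases on $(0,\pi)$. Hence $R\leqslant b\sin^2\varphi'/(b'\sin^2\varphi)\leqslant\vartheta$.

We will also need
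\begin{equation}\label{vartheta}
\begin{gathered}
 \frac\tau{1+\tau}\leqslant\frac12,\qquad
 \frac{\tau\vartheta\sin\varphi}{1+\tau}=\frac{tb}{2b_\infty}\leqslant\frac12,\\
 \frac{\tau\vartheta^2\sin^2\varphi}{1+\tau}=\frac{(1+\tau)b^2}{4b_\infty^2}\leqslant\frac{121}{224}.
\end{gathered}
\end{equation}
The identities follow from \eqref{trig}. For the inequalities note that $\tau(1-2k\tau)$ increases on $[0,1]$ and that $(1+\tau)(1-2k\tau)$ is maximal at $\tau=4/7$.

Now split $\xi=\xi_1+\xi_2$ with
\begin{equation}\label{split}
 \xi_1:=\frac w\pi\int y\sigma h'\dd p',\qquad\xi_2:=\frac1\pi\int y\sigma h'(w'-w)\dd p'.
\end{equation}

\emph{Step 2: the term $\xi_1$.} By Lemma \ref{l: pointwise} the contributions of $p'<p$ and $p'>p$ to $\xi_1$ have opposite signs. Hence $|\xi_1|$ is at most the larger of their moduli. Using $h'\dd p'=phR\dd p'/p'$ together with \eqref{sigma bound}, \eqref{y bound} and \eqref{R}, we get
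\begin{equation*}
 |\xi_1|\leqslant\frac{2tp|f|}\pi\max\big\{1.006(I_1+I_3),\ \vartheta I_1\big\}.
\end{equation*}
Since $1.006(I_1+I_3)<0.421$, it follows from \eqref{vartheta} that
\begin{equation}\label{xi1}
 \frac{\xi_1^2}{8e}\leqslant\frac{Ef^2}{2\pi^2}\max\Big\{\frac{0.421^2}2,\ \frac{121}{224}I_1^2\Big\}\leqslant\frac{0.0887}{2\pi^2}Ef^2.
\end{equation}

\emph{Step 3: the term $\xi_2$.} By $0\leqslant y\leqslant2tx$ and the Cauchy-Schwarz inequality,
\begin{equation*}
 \xi_2^2\leqslant\frac{4\tau}{\pi^2}\int x\sigma^2h'\dd p'\int xh'(w-w')^2\dd p'.
\end{equation*}
From \eqref{sigma bound}, \eqref{R} and $s^2\leqslant s$ we obtain
\begin{equation*}
 \int x\sigma^2h'\dd p'\leqslant ph\big(1.006(I_2+I_3)+\vartheta I_2\big).
\end{equation*}
Since $p/e=\sin\varphi/(1+\tau)$, the bounds \eqref{vartheta} give
\begin{equation}\label{xi2}
 \int\frac{\xi_2^2}{8e}\dd p\leqslant\frac{1.006(I_2+I_3)+I_2}{4\pi}\,\mathcal D\leqslant\frac{0.507}{4\pi}\,\mathcal D.
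\end{equation}

Finally, $\xi^2\leqslant\frac{13}{12}\xi_1^2+13\xi_2^2$, and
\begin{equation*}
 \frac{13}{12}\cdot\frac{0.0887}{2\pi^2}<0.00487,\qquad13\cdot\frac{0.507}{4\pi}<0.525<\frac8{15}.
\end{equation*}
Thus \eqref{xi1} and \eqref{xi2} imply \eqref{xi goal}.
\end{proof}

In the second critical channel the homogeneous test function is sufficient.

\begin{lem}\label{l: 10}
We have $\mathfrak j_{1,0}[f]\geqslant10^{-3}\int ef^2\dd p$.
\end{lem}

\begin{proof}
This time let $h:=1/(pt)$, $w:=f/h$ and
\begin{equation*}
 \mathcal D:=\frac1\pi\iint x\,(w-w')^2\,\frac{\mathrm dp\dd p'}{pp'}.
\end{equation*}
Lemmata \ref{l: Schur} and \ref{l: test functions}(i), together with $0\leqslant\omega\leqslant2$ and $Q_0\geqslant2x$, yield
\begin{align*}
 \frac1\pi\iint(1+k\omega)Q_1ff'\dd p\dd p'&\leqslant(1+2k)\frac2\pi\int pf^2\dd p,\\
 \langle tf,V_0tf\rangle&\leqslant\frac\pi2\int p\tau f^2\dd p-\mathcal D.
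\end{align*}
The function
\begin{equation*}
 \tau\mapsto(1+\tau)(1-2k^2\tau)-(1+2k)\frac2\pi-(1-2k)\frac\pi2\tau
\end{equation*}
is concave. At $\tau=0$ it exceeds $0.06$, and at $\tau=1$ it equals
\begin{equation}\label{B1}
 B_1:=\frac{401}{225}-\frac{44}{15\pi}-\frac{4\pi}{15}>0.01075.
\end{equation}
Using $p\leqslant E$ in \eqref{linearised}, we therefore get
\begin{equation}\label{10 intermediate}
 \mathfrak j_{1,0}[f]\geqslant0.01075\int Ef^2\dd p+\frac8{15}\mathcal D-\int\frac{\xi^2}{8e}\dd p.
\end{equation}

In this channel $-y=t'Q_0-tQ_1$. So \eqref{y bound}, with $p$ and $p'$ interchanged, gives
\begin{equation*}
 0\leqslant-yh'\leqslant\frac{2x}{p'}\Big(1-\frac{x^2}3\Big).
\end{equation*}
We split $\xi$ as in \eqref{split}. The arguments of Steps 2 and 3 above show that
\begin{equation*}
 |\xi_1|\leqslant\frac{2I_1}\pi\,tp|f|,\qquad\xi_2^2\leqslant\frac{8I_2}{\pi^2}\int x(w-w')^2\,\frac{\mathrm dp'}{p'}.
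\end{equation*}
With $\xi^2\leqslant2\xi_1^2+2\xi_2^2$, $\tau p^2/e\leqslant E/2$ and $e\geqslant p$ we arrive at
\begin{equation*}
 \int\frac{\xi^2}{8e}\dd p\leqslant\frac{I_1^2}{2\pi^2}\int Ef^2\dd p+\frac{2I_2}\pi\mathcal D\leqslant0.007\int Ef^2\dd p+0.15\,\mathcal D.
\end{equation*}
The claim now follows from \eqref{10 intermediate} and $e\leqslant2E$.
\end{proof}

\paragraph{Non-critical channels.}

\begin{lem}\label{l: rest}
For $l,\tilde l\geqslant1$ we have $\mathfrak j_{l,\tilde l}[f]\geqslant0.3\int ef^2\dd p$.
\end{lem}

\begin{proof}
Both $Q_l$ and $Q_{\tilde l}$ lie between $0$ and $Q_1$. By Lemmata \ref{l: Schur} and \ref{l: test functions}(i),
\begin{equation*}
 \langle f,V_lf\rangle+\langle tf,V_{\tilde l}\,tf\rangle\leqslant\frac2\pi\int ef^2\dd p.
\end{equation*}
Moreover, $|y\sigma|\leqslant Q_1$. The Cauchy-Schwarz inequality gives $\xi^2\leqslant(2/\pi)V_1(pf^2)$, and hence
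\begin{equation*}
 \int\frac{\xi^2}{8e}\dd p\leqslant\int\frac{\xi^2}{8p}\dd p\leqslant\frac1{2\pi^2}\int pf^2\dd p.
\end{equation*}
We drop the positive square in \eqref{channel form} and note that $1-2/\pi-1/(2\pi^2)>0.3$.
\end{proof}

\section{Proofs of the main results}\label{s: proofs}

\subsection{Proof of Theorem \ref{t: kinetic}}

Summing the estimates of Lemmata \ref{l: 01}, \ref{l: 10} and \ref{l: rest} over all channels, we obtain \eqref{main} for $\gamma=1$. For $\gamma\in[0,1]$ we use the identity
\begin{equation}\label{interpolation}
 \mathfrak j^\gamma[\psi]=\gamma^2\mathfrak j^1[\psi]+(1-\gamma)\big\langle\psi,\big((1+\gamma)E-\gamma V\big)\psi\big\rangle.
\end{equation}
By Kato's inequality, $(1+\gamma)E-\gamma V\geqslant(2-\pi/2)E\geqslant10^{-4}(1+\gamma)E$. Inserting this into \eqref{interpolation} gives \eqref{main}.\qed

\subsection{Proof of Theorem \ref{t: mass}}

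Since $Q_l\leqslant Q_0$, Lemmata \ref{l: Schur} and \ref{l: test functions}(ii) show that $V_l\leqslant Em_0$ for all $l\in\mathbb N_0$ and every $a\in(0,1)$. As $a\to0$ we have $m_0\to\mu$ uniformly. Together with \eqref{mu bounds} this gives
\begin{equation*}
 V\leqslant E\mu\leqslant E+\Big(\frac\pi2-1\Big)(E-1).
\end{equation*}
Consequently,
\begin{equation*}
 (1+\gamma)E-\gamma V\geqslant E-\gamma\Big(\frac\pi2-1\Big)(E-1)\geqslant1.
\end{equation*}
Now \eqref{interpolation} and \eqref{main} with $\gamma=1$ imply \eqref{mass bound} for $m=1$. The general case follows by scaling.\qed

\appendix

\section{Proof of Lemma \ref{l: F}}\label{a: F}

In this appendix $c:=\cos\varphi\in(0,1)$. By \eqref{trig},
\begin{equation*}
 \tau=\frac{1-c}{1+c},\qquad1+\tau=\frac2{1+c},\qquad z:=1-\tau=\frac{2c}{1+c},\qquad b^2=\frac{8+22c}{15(1+c)}.
\end{equation*}
From \eqref{rho} we get $m_1=(1+c)/\rho-c$. We substitute this and \eqref{rho} into the definition of $F$ and use
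\begin{equation*}
 \tau(1+c)=1-c,\qquad2\tau c=(1-c)(1-\tau),\qquad2\tau=(1-c)(1+\tau).
\end{equation*}
The result is
\begin{equation}\label{F split}
 F=(1-c)B+b^2(\mu-m_0),
\end{equation}
where
\begin{equation*}
 B:=2+2k(1-\tau)-k^2(1+\tau)^2-(1-2k\tau)\rho-\frac{1+2k}\rho.
\end{equation*}

\paragraph{The first term in \eqref{F split}.}
By Lemma \ref{l: mu} we have $\rho=\pi/2-\theta z\geqslant4/3$ with $0.2146\leqslant\theta\leqslant0.2375$. The identity
\begin{equation*}
 \frac1\rho=\frac2\pi+\frac{4\theta z}{\pi^2}+\frac{4\theta^2z^2}{\pi^2\rho}
\end{equation*}
leads to
\begin{equation*}
 B=B_1-\big(k\pi-2k-4k^2+(A-1+2k)\theta\big)z+\Big(2k\theta-k^2-\frac{A\theta^2}\rho\Big)z^2.
\end{equation*}
Here $B_1$ is given by \eqref{B1} and $A:=4(1+2k)/\pi^2<0.5945$.

The coefficient of $-z$ is at most $0.0486+0.0612\cdot0.2375<0.0632$. The coefficient of $z^2$ is at least $2k\theta-k^2-0.446\,\theta^2$. This expression increases in $\theta$ on the relevant interval and exceeds $0.025$ at $\theta=0.2146$. Hence
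\begin{equation*}
 B\geqslant0.01075-0.0632z+0.025z^2.
\end{equation*}
In terms of $c$ this reads $(1+c)^2B\geqslant0.01075-0.1049c-0.01565c^2$. Therefore
\begin{equation}\label{first term}
 (1+c)^2(1-c)B\geqslant0.01075-0.11565c+0.08925c^2+0.01565c^3.
\end{equation}

\paragraph{The second term in \eqref{F split}.}
Let $\kappa:=(\pi/30)\cot(\pi/30)$, so that $1<1/\kappa<1.00368$. Since $u\cot u$ decreases,
\begin{equation*}
 \frac1{m_0}=\frac{a\varphi\cot(a\varphi)}\mu+ac\geqslant\frac\kappa\mu+ac.
\end{equation*}
It follows that
\begin{equation*}
 m_0\leqslant\frac\mu\kappa-\frac{ac\mu^2}{\kappa(\kappa+ac\mu)}\leqslant1.00368\,\mu-\frac{ac}{\mu^{-1}(\mu^{-1}+ac)}.
\end{equation*}
The upper bound in \eqref{mu bounds} and $b^2\leqslant(8+14c)/15$ give $b^2\mu\leqslant0.838+1.162c$. Thus
\begin{equation*}
 0.00368\,b^2\mu\leqslant0.0031+0.0043c.
\end{equation*}
The lower bound in \eqref{mu bounds}, with $2/\pi<0.637$ and $2/\pi+\pi/30<0.742$, gives
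\begin{equation*}
 \frac{acb^2}{\mu^{-1}(\mu^{-1}+ac)}\geqslant\frac{2\pi^2}{225}\cdot\frac{c\,(1+2.75c)}{(1+c)(1+0.637c)(1+0.742c)}\geqslant\frac{0.0877c}{1+c^2}.
\end{equation*}
The last step holds because
\begin{multline*}
 (1+2.75c)(1+c^2)-(1+c)(1+0.637c)(1+0.742c)\\
 \geqslant c\,(0.371-0.852c+2.277c^2)\geqslant0.
\end{multline*}
Finally, $(1+c)^2/(1+c^2)\geqslant1+2c-c^2$, since the difference equals $c^2(1-c)^2/(1+c^2)$. Altogether,
\begin{equation}\label{second term}
 (1+c)^2b^2(\mu-m_0)\geqslant0.0877(c+2c^2-c^3)-(0.0031+0.0043c)(1+c)^2.
\end{equation}

\paragraph{Conclusion.}
Adding \eqref{first term} and \eqref{second term} and subtracting $0.005(1+c)^2$, we obtain
\begin{equation*}
 (1+c)^2(F-0.005)\geqslant P(c):=0.00265-0.04845c+0.24795c^2-0.07635c^3.
\end{equation*}
For $c\in[0,1/5]$,
\begin{equation*}
 P(c)\geqslant0.00265-0.04845c+0.2326c^2\geqslant0.00265-\frac{0.04845^2}{4\cdot0.2326}>10^{-4}.
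\end{equation*}
The derivative of $P$ is concave and is positive at $c=1/5$ and at $c=1$. So $P$ increases on $[1/5,1]$, and $P>10^{-4}$ on all of $[0,1]$. We conclude that
\begin{equation*}
 F-0.0049\geqslant10^{-4}\Big(1+\frac1{(1+c)^2}\Big)\geqslant10^{-4}\,\frac2{1+c}=10^{-4}(1+\tau),
\end{equation*}
which proves Lemma \ref{l: F}.\qed

\end{document}
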